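\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}

\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{The local Poincar\'e problem for webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S65, 53A60, 14H20}
\keywords{web, holomorphic foliation, Poincar\'e problem, plane branch, Milnor number}

\begin{abstract}
We bound from below the multiplicity of a germ of holomorphic $d$-web in terms of the partial multiplicities $q_0<\dots<q_g$ of an invariant branch. For foliations ($d=1$) the optimal bound is known to be $q_{g-1}$. We prove that in general it is $2^{t-1}q_{g-t}$, where $t=1+\lfloor\log_2d\rfloor$, provided that the last $t$ factors $q_j/q_{j-1}$ are at least $4^t$. The formula fails without a hypothesis of this kind. For arbitrary branches, the number of factors that can escape the control of the multiplicity of the web is exactly $t$. For foliations, we also find the least Milnor number compatible with each equisingularity class of invariant branches.
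\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e asked for a bound on the degree of an algebraic solution of a polynomial differential equation in terms of the equation. The answers given by Cerveau and Lins Neto \cite{CL} and by Carnicer \cite{Car} rest on estimates at the singular points. This leads to a local question: to what extent does the multiplicity of a germ of differential equation control the singularity of an invariant branch $\gamma$?

For a non-dicritical foliation $\F$ in $(\C^2,0)$, Camacho, Lins Neto and Sad proved that $\nu_0(\F)\geq\nu_0(\gamma)-1$ \cite{CLS}. Nothing similar holds in general, since every cusp $y^a=x^b$ is invariant by a linear foliation. Cano, Fortuny Ayuso and Rib\'on \cite{CFR} showed that only the last Puiseux exponent causes this failure. Write a singular branch $\gamma$, transverse to $x=0$, as $y=s(x)$, and let $\beta_1<\dots<\beta_g$ be the characteristic exponents of the Puiseux series $s$. The \emph{partial multiplicity} $q_j$ is the least common denominator of $\beta_1,\dots,\beta_j$, with $q_0=1$. The integers $r_j=q_j/q_{j-1}\geq2$ are the \emph{characteristic factors}, and their product is $\nu_0(\gamma)$. The main theorem of \cite{CFR} is the sharp inequality
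\begin{equation}\label{eq:CFR}
\nu_0(\F)\geq q_{g-1}.
\end{equation}

The same authors gave a second proof with the Newton polygon, and treated $q$-difference equations of order and degree one \cite{CFR2}. Fortuny Ayuso and Rib\'on extended \eqref{eq:CFR} to reducible curves \cite{FR}. Genzmer and Hernandes found an algorithm that computes the least value of $\nu_0(\F)$ for any equisingularity class of invariant curves \cite{GH}. All these results concern equations of degree one in $y'$.

In this paper the degree is arbitrary. A germ of \emph{$d$-web} $\W$ in $(\C^2,0)$ is given by a symmetric form
\[
\omega=\sum_{k=0}^d a_k(x,y)\,dx^{d-k}dy^k,\qquad a_k\in\C\{x,y\},
\]
whose coefficients have no common factor and whose discriminant is not identically zero. Its multiplicity is $\nu_0(\W)=\min_k\nu_0(a_k)$, and $\gamma$ is invariant if $\gamma^*\omega=0$. Foliations are the $1$-webs. We set
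\[
t=1+\lfloor\log_2d\rfloor ,
\]
and we call a characteristic factor $r_j$ \emph{large} if $d=1$ or $r_j\geq4^t$.

\begin{main}
Let $d\geq1$.
\begin{enumerate}
\item Let $\W$ be a germ of $d$-web with a singular invariant branch $\gamma$. If at least $t$ of the factors $r_i,\dots,r_g$ are large, then $\nu_0(\W)\geq2^{t-1}q_{i-1}$. In particular, if the last $t$ factors are large, then
\begin{equation}\label{eq:main}
\nu_0(\W)\geq 2^{t-1}q_{g-t}.
\end{equation}
\item Any integers $r_1,\dots,r_g\geq2$ are the characteristic factors of a branch invariant by a $d$-web whose multiplicity is $2^{t-1}q_{g-t}$ if $g\geq t$, and $0$ if $g<t$.
\end{enumerate}
\end{main}

For $d=1$, inequality \eqref{eq:main} is \eqref{eq:CFR}. As an example, consider the branches with $g=3$ and $r_1=r_2=r_3=100$. The least multiplicity of a $d$-web leaving one of them invariant is $10000$ for $d=1$, $200$ for $d=2,3$, $4$ for $4\leq d\leq7$, and $0$ for $d\geq8$.

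The following consequence has no hypothesis on the branch. It determines how many factors of $\nu_0(\gamma)$ must be discarded for the local Poincar\'e problem to have a solution.

\begin{cor}\label{cor:all}
Let $\gamma$ be a singular invariant branch of a germ of $d$-web $\W$. Let $\Pi$ be the product of its $t$ greatest characteristic factors (of all of them if $g<t$). Then
\[
\nu_0(\gamma)/\Pi\leq16^{t^2}\max(1,\nu_0(\W)).
\]
If only $t-1$ factors are removed, there is no bound in terms of $d$ and $\nu_0(\W)$.
\end{cor}

One might hope that \eqref{eq:main} holds for every branch. This is false already for $d=2$ (Remark \ref{rem:small}). We do not determine the least multiplicity when some of the last $t$ factors are small. For $g\geq3t$ it lies between $q_{g-3t}$ and $2^{t-1}q_{g-t}$ (Proposition \ref{pro:small}). For $d\geq2$, sharpness refers to each sequence of partial multiplicities, and is not claimed for each equisingularity class.

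Our method also gives more in the original setting of \cite{CFR}. Let $\mu_0$ denote the Milnor number, so that $\mu_0(\F)=\dim_\C\C\{x,y\}/(a_0,a_1)$.

\begin{teo}\label{teo:milnor}
Let $\F$ be a germ of foliation with a singular invariant branch $\gamma$. Let $\xi$ be a branch with characteristic exponents $\beta_1,\dots,\beta_{g-1}$ (smooth if $g=1$). Then
\[
\mu_0(\F)\geq\mu_0(\xi)+2q_{g-1}-1 .
\]
Equality is attained in every equisingularity class, together with equality in \eqref{eq:CFR}.
\end{teo}

Thus $\mu_0(\F)$ leaves finitely many possibilities for the exponents $\beta_1,\dots,\beta_{g-1}$, whereas $\nu_0(\F)$ only bounds their denominators.

We use the Newton polygon of a differential equation, which goes back to Fine \cite{Fine} (see also \cite{Cano}). It was applied to characteristic factors, in degree one, in \cite{CFR2}. The residue computations below are a form of the Camacho--Sad formula \cite{CS}, and have counterparts in \cite{CFR,CFR2}. The main new ingredient is the invariant theory of binary forms. It shows that the degree of the local irreducible factor of $\omega$ that carries $\gamma$ is at least halved at each large factor, unless the desired bound already holds (Proposition \ref{pro:half}). So $t$ large factors require $2^{t-1}$ sheets. These sheets then stay so close together, all the way back to the origin, that they behave like one foliation counted $2^{t-1}$ times (Proposition \ref{pro:dominant}).

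\section{Initial forms}

We fix $\W$ and $\gamma$, and write $\nu=\nu_0(\W)$. Let $K$ be the field of formal Puiseux series in $x$, with its valuation $\ord$. The symbol $o(1)$ stands for terms of positive order. We choose coordinates such that $\ord s>1$, and put
\[
P(y,p)=\sum_{k=0}^da_k(x,y)p^k,\qquad\text{so that}\quad P(s,s')=0 .
\]
Set $\beta_0=1$. For $\rho>1$, let $q(\rho)$ be the least common denominator of the exponents of $s$ smaller than $\rho$. Thus $q(\rho)=q_{j-1}$ on $(\beta_{j-1},\beta_j]$. Let $r(\rho)=r_j$ if $\rho=\beta_j$, and $r(\rho)=1$ otherwise. The parameters $\rho$ and $\kappa$ are always rational.

\begin{defi}\label{def:initial}
Let $H\neq0$ be a polynomial in $p$ with coefficients in some $\C[[x^{1/N},y]][1/x]$. Given $\sigma\in K$ with $\ord\sigma\geq1$, and $\rho\geq1$, $\kappa\geq0$, write
\[
H(\sigma+x^\rho Y,\,s'+x^\kappa Z)=x^{v}\bigl(\Phi(Y,Z)+o(1)\bigr),\qquad 0\neq\Phi\in\C[Y,Z].
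\]
We denote $v$ by $v_{\sigma,\rho,\kappa}(H)$, and the \emph{initial form} $\Phi$ by $\Phi_{\sigma,\rho,\kappa}(H)$. The subscript $(s,\rho,\rho-1)$ is abbreviated to $\rho$. We omit $\kappa$ if $H$ does not depend on $p$, and we omit $H$ if $H=P$.
\end{defi}

We use freely the elementary properties of Newton polyhedra. Initial forms are multiplicative. Replacing $\sigma$ by $\sigma+x^\rho(c+o(1))$ preserves $v$ and translates $Y$ by $c$. For fixed $\sigma$, the function $v$ is a minimum of finitely many affine functions of $(\rho,\kappa)$. Along a segment with direction $(a,b)$, the initial form is piecewise constant. For the weights $(a,b)$ on $(Y,Z)$, its value on an open piece is the lowest part of the form at the starting point, and the highest part of the form at the end point. There are finitely many points $(\rho,\kappa)$ where the support of $\Phi$ is not contained in a line. We call them \emph{vertices}.

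Let $s_j$ be the sum of the terms of $s$ of exponent at most $\beta_j$. Define $Y_j$ and $Z_j$ by $y=s_j+x^{\beta_j}Y_j$ and $p=s_j'+x^{\beta_j-1}Z_j$, and put
\[
B_j=\bigcup_N\C[[x^{1/N},Y_j]],\qquad A_j=B_j[1/x].
\]
These are normal domains, and $A_j\subset A_{j+1}$. Definition \ref{def:initial} also applies to $H\in A_j[p]$ when $\sigma=s$ and $\rho>\beta_j$. Such an $H$ has a leading coefficient with respect to $x$, which lies in $\C[[Y_j]][Z_j]$. Its lowest homogeneous part is $\Phi_\rho(H)$ for $\rho$ slightly greater than $\beta_j$. If $H=P$, or $H\in A_l[p]$ with $l<j$, this leading coefficient is $\Phi_{\beta_j}(H)$.

\begin{defi}
Let $h^-(\rho)$ be the degree of $\Phi_\rho$ and $h^+(\rho)$ its multiplicity at the origin. Let $n(\sigma,\rho)$ be the degree in $Y$ of $\Phi_{\sigma,\rho,0}$, and $n^+(\sigma,\rho)$ the exponent of the factor $Y$ in it. We omit $\sigma$ if $\sigma=s$. Finally, we put $L_\lambda=Z-\lambda Y$ and $h_j^\pm=h^\pm(\beta_j)$, and we denote by $e_j\leq d$ the exponent of the factor $L_{\beta_j}$ in $\Phi_{\beta_j}$.
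\end{defi}

The numbers $h^-$ and $h^+$ are the left and right slopes of the concave function $v_\rho$. Likewise, $n$ and $n^+$ are the slopes of $v_{\sigma,\rho,0}$. Since $n^+(\sigma+cx^\rho,\rho)$ is the exponent of $Y-c$ in $\Phi_{\sigma,\rho,0}$, we have
\begin{equation}\label{eq:n}
n(\sigma,\rho)\geq\sum_{c\in\C}n^+(\sigma+cx^\rho,\rho),\qquad
n^+(\sigma,\rho)\geq n(\sigma,\rho')\quad(\rho<\rho').
\end{equation}
Moreover $v_1=\nu$, and $\Phi_1=\Phi_{s,1,0}$ comes from the terms of degree $\nu$ of the $a_k$. Hence $\deg_Y\Phi_1\leq\nu$ and $\deg\Phi_1\leq\nu+d$.

\begin{rem}\label{rem:galois}
Fix $\rho>1$, and let $c$ be the coefficient of $x^\rho$ in $s$. Let $\tau_\rho$ be the automorphism $x^\alpha\mapsto\exp(2\pi\sqrt{-1}\,q(\rho)\alpha)x^\alpha$. It multiplies $x^\rho$ by a root of unity $\zeta$ of order $r(\rho)$, and it fixes the sum $\sigma$ of the terms of $s$ of exponent smaller than $\rho$. Suppose that $\tau_\rho^a$ fixes $H$. The coefficients of the expansion of $H$ at $(\sigma,\sigma')$ then have orders in $\frac1{aq(\rho)}\mathbb Z$. This gives the following symmetries, up to a constant factor.
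\begin{itemize}
\item $\Phi_\rho(H)$ is invariant by the homothety of ratio $\zeta^a$ and center $(-c,-\rho c)$. This center lies on the line $L_\rho=0$.
\item If $\kappa<\rho-1$, then $\Phi_{s,\rho,\kappa}(H)$ is invariant by $(Y,Z)\mapsto(\zeta^a(Y+c)-c,\zeta'Z)$, for a root of unity $\zeta'$.
\end{itemize}
For $H=P$ we take $a=1$. The $r(\rho)$ distinct points $Y=(\zeta^b-1)c$ are called the \emph{conjugates of $0$}. If $H$ does not depend on $p$, the left slope of $v_\rho(H)$ at $\rho$ is at least the right slope times the order of $\zeta^a$.
\end{rem}

\begin{pro}\label{pro:basic}
For $1\leq j\leq g$ and $\rho>1$ we have
\[
h_j^--e_j\geq r_j(h_j^+-e_j),\qquad q(\rho)(h^-(\rho)-d)\leq\nu,\qquad q(\rho)n(\rho)\leq\nu .
\]
\end{pro}

\begin{proof}
Suppose that a plane curve of degree $h$ contains a line exactly $e$ times, and has multiplicity at least $h'$ at $r$ points of that line. Removing the line and intersecting the rest with it gives
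\begin{equation}\label{eq:line}
h-e\geq r(h'-e).
\end{equation}
The first inequality now follows from Remark \ref{rem:galois}. As $e_j\leq d$, it implies $h_j^--d\geq r_j(h_j^+-d)$. The same remark gives $n(\beta_j)\geq r_jn^+(\beta_j)$. Therefore $q(\rho)(h^-(\rho)-d)$ and $q(\rho)n(\rho)$ are non-increasing. Near $\rho=1$ both are at most $\nu$.
\end{proof}

\begin{defi}
An index $j\geq1$ is \emph{flat} if $h_j^+=e_j$. A \emph{local factor of level $j$} is a monic divisor $Q$ of $P$ in $A_j[p]$ that is irreducible over the fraction field of $B_j$, vanishes at $(s,s')$, and satisfies $\Phi_\rho(Q)=L_{\beta_j}^{\deg Q}$ for $\rho$ slightly greater than $\beta_j$.
\end{defi}

If $j$ is not flat, Proposition \ref{pro:basic} gives $h_j^-\geq r_j$, and so
\begin{equation}\label{eq:nonflat}
\nu\geq q_{j-1}(r_j-d).
\end{equation}

\begin{pro}\label{pro:factor}
Let $j$ be flat, and let $H$ be either $P$ or a local factor of level smaller than $j$. Then $H$ is divisible by a local factor $Q$ of level $j$ such that $L_{\beta_j}^{\deg Q}$ divides $\Phi_{\beta_j}(H)$.
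\end{pro}

\begin{proof}
Since $\Phi_{\beta_j}(H)$ divides $\Phi_{\beta_j}$, it equals $L_{\beta_j}^e\Psi$ with $\Psi(0,0)\neq0$. By Hensel's lemma, up to a power of $x$, we have $H=H_1H_2$ in $B_j[Z_j]$, where $H_1$ is monic and congruent to $Z_j^e$ modulo the maximal ideal, and $H_2$ has a non-zero constant term. Such a factorization is unique over $\C[[Y_j]]$, so $H_1=L_{\beta_j}^e+o(1)$. At $(s,s')$ both $Y_j$ and $Z_j$ have positive order. Hence $H_2(s,s')\neq0$ and $H_1(s,s')=0$. The monic irreducible factors of $H_1$ have coefficients in the normal domain $B_j$, and they reduce to powers of $L_{\beta_j}$. We take one that vanishes at $(s,s')$, and make it monic in $p$.
\end{proof}

\section{Invariants of binary forms}

We regard a polynomial of degree at most $k$ as a binary form of degree $k$, possibly with roots at $\infty$. Let $I$ run over a finite set of homogeneous generators, of positive degree, of the $\mathrm{SL}_2$-invariants of such forms. We recall two classical facts \cite{Hil}.
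\begin{itemize}
\item If the coefficient of $Z^l$ has weight $l$, then every monomial of $I$ has weight $k\deg I/2$.
\item A non-zero form over a field containing $\C$ annihilates every $I$ if and only if it has a root of multiplicity greater than $k/2$.
\end{itemize}
A form with such a root is \emph{unstable}, and the other non-zero forms are \emph{semistable}. The root is unique, and hence rational over the field.

For $H$ regarded as a form of degree $k$ in $p$, put
\[
F_H(\sigma,\rho)=\min_I\frac{v_{\sigma,\rho}(I(H))}{\deg I},\qquad F_H(\rho)=F_H(s,\rho).
\]
This function is concave and non-decreasing in $\rho$. If every $I(H)$ vanishes, its values and slopes are taken to be $+\infty$. The last assertion of Remark \ref{rem:galois} holds for $F_H$: apply it to an $I$ that attains the minimum just to the right of $\rho$. The substitution $p=s'+x^\kappa Z$ multiplies $I$ by $x^{\kappa k\deg I/2}$. Therefore
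\begin{equation}\label{eq:hilbert}
F_H(\sigma,\rho)\geq v_{\sigma,\rho,\kappa}(H)-k\kappa/2,
\end{equation}
with equality if and only if $\Phi_{\sigma,\rho,\kappa}(H)$ is semistable over $\C(Y)$.

\begin{pro}\label{pro:slope}
Let $0\neq H\in A_j[p]$ be regarded as a form of degree $k$. Suppose that $H$ has a factor of degree greater than $k/2$ that is irreducible over the fraction field of $B_j$. Then the right slope of $F_H$ at $\beta_j$ is at least $1/(k+1)$.
\end{pro}

\begin{proof}
We write $Y,Z$ for $Y_j,Z_j$, and assume that some $I(H)$ is not zero. Let $I$ minimize $\ord_xI(H)/\deg I$. We must show that the leading coefficient of $I(H)$ with respect to $x$ vanishes at $Y=0$ to order at least $\deg I/(k+1)$. The hypothesis and this assertion are unaffected if we multiply $H$ or $Z$ by a power of $x$, or act by $\mathrm{SL}_2(\C[[Y]])$.

We first perform the usual semistable reduction. Normalize $H$ so that it lies in $\C[[x^{1/N},Y]][Z]$ and its reduction $\overline H$ modulo $x^{1/N}$ is not zero. Extend $\ord_x$ to the splitting field of $H$. By Abhyankar's lemma we may enlarge $N$ so that the value group is $\frac1N\mathbb Z$. Suppose that $\overline H$ has a root of multiplicity $k'>k/2$. This root lies in $\mathbb P^1(\C((Y)))$, so an element of $\mathrm{SL}_2(\C[[Y]])$ moves it to $0$. Then $k'$ roots of $H$ have order at least $1/N$. Hence $x^{-k'/N}H(x^{1/N}Z)$ still has coefficients in $\C[[x^{1/N},Y]]$. Replacing $H$ by this form, and normalizing, lowers $\ord_xI(H)/\deg I$ by at least $1/(2N)$. This quantity is non-negative, so the process stops. At that point $\overline H$ is semistable. Thus $\ord_xI(H)=0$, and the leading coefficient of $I(H)$ is $I(\overline H)$.

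If $\overline H|_{Y=0}$ were semistable, Hensel's lemma would split $H$ into forms of degree at most $k/2$, contrary to the hypothesis. So $\overline H|_{Y=0}$ is zero or unstable. After acting by $\mathrm{SL}_2(\C)$, the coefficient of $Z^l$ in $\overline H$ vanishes at $Y=0$ for every $l<(k+1)/2$. A monomial of $I$ has weight $k\deg I/2$, so at most $k\deg I/(k+1)$ of its factors have $l\geq(k+1)/2$. At least $\deg I/(k+1)$ factors therefore vanish at $Y=0$.
\end{proof}

\begin{pro}\label{pro:half}
Let $j<l$ be flat indices with $r_l>d(d+1)/2$. Let $Q$ be a local factor of level $j$, and let $Q'$ be the local factor of level $l$ given by Proposition \ref{pro:factor} for $H=Q$. Then $\deg Q\geq2\deg Q'$.
\end{pro}

\begin{proof}
Put $k=\deg Q$ and $k'=\deg Q'$, and suppose that $k'>k/2$. For $\beta_j<\rho\leq\beta_l$, the concavity of $v_\rho(Q)$ shows that $\Phi_\rho(Q)$ has degree at most $k$ and multiplicity at least $k'$ at the origin.

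The automorphism $\tau_{\beta_l}$ acts on $B_j$ and permutes the monic irreducible factors of $P$ of degree $k$. Hence $\tau_{\beta_l}^a$ fixes $Q$ for some $1\leq a\leq d/k$. By Proposition \ref{pro:slope} and Remark \ref{rem:galois}, the left slope of $F_Q$ at $\beta_l$ is at least
\[
\frac{r_lk}{d}\cdot\frac1{k+1}>\frac k2 .
\]
So the non-negative function $F_Q(\rho)+k(\rho-1)/2-v_\rho(Q)$ is infinite or strictly increasing on $(\beta_j,\beta_l]$. In either case it is positive. By \eqref{eq:hilbert}, $\Phi_\rho(Q)$ is unstable on that interval.

Let $u=\lfloor k/2\rfloor+1$. We claim that $L_{\beta_j}^u$ divides $\Phi_\rho(Q)$ on the whole interval. This holds near $\beta_j$. Proceeding through the finitely many values of $\rho$ where the form changes, we may assume that $L_{\beta_j}^u$ divides the highest homogeneous part of $\Phi_\rho(Q)$. Then $\deg_Z\Phi_\rho(Q)\geq u$, so the root of multiplicity at least $u$ is finite. By Gauss's lemma it gives a factor $(b(Y)Z-a(Y))^u$. As $k<2u$, the polynomial $bZ-a$ has degree one, and its homogeneous part of degree one is proportional to $L_{\beta_j}$. It vanishes at the origin, since otherwise the multiplicity there would be at most $k-u<k'$. This proves the claim.

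Thus $\Phi_{\beta_l}(Q)$ is divisible by $L_{\beta_j}^uL_{\beta_l}^{k'}$, whose degree exceeds $k$. This is a contradiction.
\end{proof}

\section{The local Poincar\'e problem for webs}

Put $m=2^{t-1}$, so that $m\leq d\leq2m-1$. To prove part (1) of the Main Theorem we may increase $i$ until $r_i$ is large. We argue by contradiction. Until the end of that proof, we assume that
\begin{equation}\label{eq:absurd}
\nu<mq_{i-1}.
\end{equation}
A large factor satisfies $r_j-d\geq m$. By \eqref{eq:nonflat}, every index $j\geq i$ with $r_j$ large is flat. We apply Proposition \ref{pro:factor} successively at $t$ such indices, starting with $i$. Since $4^t>d(d+1)/2$, Proposition \ref{pro:half} yields the following.

\begin{pro}\label{pro:start}
There is a local factor of level $i$ and degree at least $m$, and $L_{\beta_i}^m$ divides $\Phi_{\beta_i}$.
\end{pro}

For $1<\rho\leq\beta_i$ we set $M(\rho)=q_{i-1}/q(\rho)$ and $E(\rho)=\int_1^\rho M$. The function $M$ is non-increasing and its values are positive integers. Proposition \ref{pro:basic} and \eqref{eq:absurd} give
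\begin{equation}\label{eq:nM}
n(\rho)<mM(\rho).
\end{equation}

\begin{defi}
A \emph{dominant root} of $\Phi\in\C[Y,Z]$, regarded as a form of degree $d$ in $Z$, is a root of multiplicity at least $m$. Since $2m>d$, it is unique and belongs to $\C(Y)\cup\{\infty\}$. A triple $(\sigma,\rho,\kappa)$ with $\kappa\geq0$ is \emph{admissible} if there is $\rho_0\in(1,\beta_i]$ such that
\[
\ord(\sigma-s)\geq\rho_0,\qquad\rho\geq\rho_0,\qquad\rho-\rho_0+\kappa\leq\rho_0-1 .
\]
\end{defi}

For instance, $(s,\rho,\kappa)$ is admissible if $1<\rho\leq\beta_i$ and $0\leq\kappa\leq\rho-1$.

\begin{pro}\label{pro:dominant}
If $(\sigma,\rho,\kappa)$ is admissible, then $\Phi_{\sigma,\rho,\kappa}$ has a dominant root.
\end{pro}

\begin{proof}
This is obvious for $d=1$. Let $d\geq2$, so that $r_i\geq4m^2$. Consider
\[
H_c=P\cdot(p-c)^{2m-1-d}
\]
as a form of degree $2m-1$. First let $c\in\C$. By Propositions \ref{pro:start} and \ref{pro:slope}, the right slope of $F_{H_c}$ at $\beta_i$ is at least $1/(2m)$. By Remark \ref{rem:galois}, applied at $\beta_i,\beta_{i-1},\dots,\beta_1$, its left slope on $(1,\beta_i]$ is at least $r_iM/(2m)\geq2mM$. As $F_{H_c}(1)\geq\nu$, we get
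\begin{equation}\label{eq:Fbig}
F_{H_c}(\sigma,\rho)\geq F_{H_c}(\rho_0)\geq\nu+2mE(\rho_0).
\end{equation}
Each $I(H_c)$ is a polynomial in $c$, whose coefficients are $\C$-linear combinations of its values at constants. Hence \eqref{eq:Fbig} holds for every $c\in K$ with $\ord c\geq0$.

Suppose that $\Phi=\Phi_{\sigma,\rho,\kappa}$ has no dominant root. Choose $b\in\C$ that is not a root of $\Phi$, and take $c=s'+bx^\kappa$. The initial form of $H_c$ is $\Phi\cdot(Z-b)^{2m-1-d}$. It is semistable, because $2m-1-d<m$. Equality holds in \eqref{eq:hilbert}, and $v_{\sigma,\rho,\kappa}\leq v_{\sigma,\rho,0}+d\kappa$. It follows that
\[
F_{H_c}(\sigma,\rho)\leq v_{\sigma,\rho,0}+(m-\tfrac12)\kappa .
\]
By \eqref{eq:nM} and concavity, $v_{\sigma,\rho,0}<\nu+mE(\rho_0)+mM(\rho_0)(\rho-\rho_0)$. Therefore
\[
F_{H_c}(\sigma,\rho)<\nu+mE(\rho_0)+mM(\rho_0)(\rho_0-1)\leq\nu+2mE(\rho_0),
\]
which contradicts \eqref{eq:Fbig}.
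\end{proof}

\begin{rem}\label{rem:face}
Let $\Phi$ have dominant root $\ell$, and let $\Phi'$ be its lowest (resp.\ highest) part for the weights $(1,k)$, where $k\in\mathbb Z$. For $c\in\C^*$, the dominant root of $\Phi'$ is $cY^k$ if and only if $\ell\in\C(Y)$ and $\ell\sim cY^k$ at $Y=0$ (resp.\ $Y=\infty$). Indeed, $\ell=\infty$ means that $\deg_Z\Phi\leq d-m$, and this passes to $\Phi'$. If $\ell=a/b$ in lowest terms, then $(bZ-a)^m$ divides $\Phi$. The corresponding part of $bZ-a$ is a binomial exactly when $\ell$ has the stated behaviour for some $c$. Otherwise it is a monomial, and the dominant root of $\Phi'$ is $0$ or $\infty$.
\end{rem}

The next two propositions show that the poles and the growth of the dominant root contribute to $n$ with weight $m$.

\begin{pro}\label{pro:poles}
Let $(\sigma,\rho,\kappa)$ be admissible, with $\kappa>0$. If the dominant root of $\Phi_{\sigma,\rho,\kappa}$ is a rational function with a pole of order $w\geq1$ at $Y=0$, then $n^+(\sigma,\rho)\geq mw$.
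\end{pro}

\begin{proof}
Expand $P$ in powers of $p-s'$. Let $\Sigma$ be the finite set of roots $y\in K$, of order at least $1$, of the non-zero coefficients. We use induction on the number of vertices $(\tilde\rho,\tilde\kappa)$ with $\tilde\rho>\rho$, counted over all centers in $\Sigma$.

The leading coefficient of $\Phi_{\sigma,\rho,\kappa}$ in $Z$ is the initial form of one of these coefficients, and it vanishes at $Y=0$. So some $\tilde\sigma\in\Sigma$ satisfies $\ord(\tilde\sigma-\sigma)>\rho$. Replacing $\sigma$ by $\tilde\sigma$ changes neither the hypothesis nor the conclusion. We may thus assume that $\sigma\in\Sigma$.

Follow the ray $(\rho+\varepsilon,\kappa-w\varepsilon)$, $\varepsilon>0$, up to the first point $(\rho_1,\kappa_1)$ where the initial form changes or $\kappa_1=0$. These triples are admissible because $w\geq1$. By Remark \ref{rem:face}, used at both ends, the dominant root of $\Phi_{\sigma,\rho_1,\kappa_1}$ is a reduced fraction $a/b\sim cY^{-w}$ at infinity, with $c\neq0$. In particular $\deg b\geq w$.

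If $\kappa_1=0$, the factor $(bZ-a)^m$ gives $n(\sigma,\rho_1)\geq mw$. If $\kappa_1>0$, then $(\rho_1,\kappa_1)$ is a vertex. The induction hypothesis applies to $(\sigma+c'x^{\rho_1},\rho_1,\kappa_1)$ for each root $c'$ of $b$, and \eqref{eq:n} again gives $n(\sigma,\rho_1)\geq mw$. Finally, $n^+(\sigma,\rho)\geq n(\sigma,\rho_1)$.
\end{proof}

\begin{pro}\label{pro:growth}
Let $1<\rho\leq\beta_i$ and $0<\kappa\leq\rho-1$. Suppose that the dominant root of $\Phi_{s,\rho,\kappa}$ is a rational function $\sim cY^k$ at infinity, with $c\neq0$. Then $n(\rho)+mk<m(M(\rho)+1)$.
\end{pro}

\begin{proof}
Suppose that $n(\rho)+mk\geq m(M(\rho)+1)$. Then $k\geq2$ by \eqref{eq:nM}. Follow the ray $(\rho-\varepsilon,\kappa-k\varepsilon)$, $\varepsilon>0$, up to the first point $(\rho_1,\kappa_1)$ where the initial form changes, or $\kappa_1=0$, or $\rho_1$ is a characteristic exponent. As $k\geq2$, we have $0\leq\kappa_1<\rho_1-1$. Put $r=r(\rho_1)$, so that $M(\rho_1)=rM(\rho)$.

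By Remarks \ref{rem:face} and \ref{rem:galois}, the dominant root $a/b$ of $\Phi_{s,\rho_1,\kappa_1}$, written in lowest terms, has a zero of order $k$ at each of the $r$ conjugates $c'$ of $0$. Moreover each $Y-c'$ has exponent $n^+(\rho_1)\geq n(\rho)$ in $\Phi_{s,\rho_1,0}$.

If $\kappa_1=0$, these factors and $(bZ-a)^m$ give $n(\rho_1)\geq rn(\rho)+mrk>mM(\rho_1)$, contrary to \eqref{eq:nM}. So $\kappa_1>0$. Let $w=\deg b$ and $k_1=\deg a-w\geq rk-w$. The roots of $b$ are not conjugates of $0$, so Proposition \ref{pro:poles} and \eqref{eq:n} give $n(\rho_1)\geq rn(\rho)+mw$. Hence
\[
n(\rho_1)+mk_1\geq r\,(n(\rho)+mk)\geq m(M(\rho_1)+1).
\]
The statement therefore fails at $(\rho_1,\kappa_1)$ too, and we can repeat the argument indefinitely. This is impossible, since each step lowers $\rho$ and ends at a vertex or at a characteristic exponent.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
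Consider the following property of $\rho\in(1,\beta_i]$:
\begin{itemize}
\item[$(*)$] $n(\rho)\geq m(M(\rho)-1)$, and the highest homogeneous part of $\Phi_\rho$ is divisible by $L_\lambda^m$ for some real $\lambda\geq\rho$.
\end{itemize}
It holds at $\beta_i$ by Proposition \ref{pro:start}. Assume that it holds at $\rho$. Let $\rho_1<\rho$ be the greatest number that is $1$, or a characteristic exponent, or a value where $\Phi_{\rho_1}$ is not homogeneous. Then $L_\lambda^m$ divides the lowest homogeneous part of $\Phi_{\rho_1}$, and $\lambda>\rho_1$.

Suppose that $\rho_1>1$, and put $r=r(\rho_1)$. The dominant root $\ell$ of $\Phi_{\rho_1}$ satisfies $\ell\sim\lambda Y$ at $0$. Let $R=\ell-\rho_1Y$. By Remark \ref{rem:galois}, the form $dY/R$ has a simple pole with residue $1/(\lambda-\rho_1)>0$ at each of the $r$ conjugates of $0$. Let $z\geq r$ and $w$ be the numbers of zeros and poles of $R$ in $\C$, counted with multiplicity. At infinity $R\sim cY^k$, where $k=z-w$ and $c\neq0$. Proposition \ref{pro:poles} and \eqref{eq:n} give
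\begin{equation}\label{eq:step}
n(\rho_1)\geq rn(\rho)+mw\geq m(M(\rho_1)-r+w).
\end{equation}
By \eqref{eq:nM} we get $w\leq r-1$, so $k\geq1$.

If $k\geq2$, then $dY/R$ is regular at infinity. The residue theorem forces it to have another pole, so $z\geq r+1$. Now $\ell\sim cY^k$, and \eqref{eq:step} gives $n(\rho_1)+mk\geq m(M(\rho_1)+1)$. This contradicts Proposition \ref{pro:growth}.

Hence $k=1$, $w=r-1$ and $z=r$. The residue theorem gives $c=(\lambda-\rho_1)/r>0$. Since $\ell\sim(\rho_1+c)Y$ at infinity, Remark \ref{rem:face} and \eqref{eq:step} show that $(*)$ holds at $\rho_1$.

After finitely many steps we reach $\rho_1=1$. Then $n^+(1)\geq m(q_{i-1}-1)$. Write $\Phi_1=Y^{n^+(1)}\Psi$. The lowest homogeneous part of $\Psi$ is divisible by $L_\lambda^m$ with $\lambda\neq0$, so $\deg_Y\Psi\geq m$. We conclude that $\nu\geq\deg_Y\Phi_1\geq mq_{i-1}$, which contradicts \eqref{eq:absurd}.
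\end{proof}

We now drop the assumption \eqref{eq:absurd}. To deduce Corollary \ref{cor:all} we need a rough estimate that allows small factors.

\begin{pro}\label{pro:small}
If $g\geq3t$, then $\nu_0(\W)\geq q_{g-3t}$.
\end{pro}

\begin{proof}
Fix $2\leq j\leq g-1$, and put
\[
k=\max(h_{j-1}^+-e_{j-1},\;h_{j+1}^--e_{j+1}).
\]
For $\rho$ slightly greater than $\beta_{j-1}$, or slightly smaller than $\beta_{j+1}$, the form $\Phi_\rho$ is homogeneous, of degree $h_{j-1}^+$ or $h_{j+1}^-$ respectively. It is not divisible by $L_{\beta_j}^{k+1}$. The same holds for the initial forms centered at $(\tilde s,\tilde s')$, where $\tilde s=\tau_{\beta_j}(s)$.

The polynomial
\[
T=p-s'-\frac{\tilde s'-s'}{\tilde s-s}\,(y-s)
\]
vanishes at $(s,s')$ and at $(\tilde s,\tilde s')$. With either center, $\Phi_\rho(T)=L_{\beta_j}$. Expand $P=\sum_lP_l(y)T^l$ and let $H=\sum_{l\leq k}P_l(y)T^l$. For the above values of $\rho$ and both centers, the initial form of $H$ is a non-zero truncation of that of $P$. So it is homogeneous of the same degree. By concavity, $\Phi_{\beta_j}(H)$ has degree at most $h_{j-1}^+$, and multiplicity at least $h_{j+1}^-$ at two points of $L_{\beta_j}=0$. Its degree in $Z$ is at most $k$. Hence \eqref{eq:line} gives
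\[
h_{j-1}^++k\geq2h_{j+1}^- .
\]

By Proposition \ref{pro:basic} we have $h_l^-+e_l\geq2h_l^+$ for $1\leq l\leq g$. If $k=h_{j-1}^+-e_{j-1}$, we obtain $h_{j-1}^-\geq h_{j-1}^++k\geq2h_{j+1}^-$. Otherwise $h_{j-1}^+\geq h_{j+1}^-+e_{j+1}\geq2h_{j+1}^+$. In both cases $h_{j-2}^+\geq2h_{j+1}^+$. Since $P(s,s')=0$, we have $h_g^+\geq1$, and so $h_{g-3t}^+\geq2^t>d$. Proposition \ref{pro:basic}, with $\rho$ slightly greater than $\beta_{g-3t}$, ends the proof.
\end{proof}

The extremal webs are built one characteristic factor at a time.

\begin{pro}\label{pro:build}
Let $\xi$ be an analytic branch $y=\sigma(x)$, with $\ord\sigma>1$ or $\sigma=0$, and let $f$ be its Weierstrass polynomial. Let $H\in\C\{x,y\}[p]$, possibly zero, vanish at $(\sigma,\sigma')$. Given integers $N\geq0$ and $r\geq2$, there is $\lambda\in\mathbb Q$ such that
\[
\widetilde H=H^2+x^N\bigl(x(f_x+pf_y)-\lambda f\bigr)
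\]
has a convergent solution $\tilde\sigma$ of order greater than $1$, whose characteristic factors are those of $\xi$ followed by $r$. Moreover $\partial_p\widetilde H(\tilde\sigma,\tilde\sigma')\neq0$.
\end{pro}

\begin{proof}
Put $q=\nu_0(\xi)$ and $\alpha=\ord f_y(x,\sigma)$. Choose a rational $\beta>N+\alpha+2$, greater than the characteristic exponents of $\xi$, such that $q\beta$ has denominator exactly $r$. Let $\lambda=\alpha+\beta$, and substitute
\[
y=\sigma+x^\beta U,\qquad p=\sigma'+x^{\beta-1}(\beta U+V).
\]
The relation $p=y'$ becomes $V=xU'$. The part of $\widetilde H$ that is linear in $(U,V)$ is $x^{N+\beta}f_y(x,\sigma)(V+o(1)U)$, and the other terms have order at least $2\beta-2>N+\alpha+\beta$. With $u=x^{1/qr}$, the equation $\widetilde H=0$ thus reads $V+uG(u,U,V)=0$, where $G$ is holomorphic near $(0,1,0)$.

The implicit function theorem turns this into $V=uG_1(u,U)$, that is, $dU/du=qr\,G_1(u,U)$. Let $U(u)$ be the solution with $U(0)=1$. Then $\tilde\sigma=\sigma+x^\beta U$ has the required factors. The last assertion holds because the derivative of $V+uG$ with respect to $V$ is a unit.
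\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
Let $g\geq t$. Take $\xi$ with factors $r_1,\dots,r_{g-t}$, or $y=0$ if $g=t$. Proposition \ref{pro:build}, with $H=0$, $N=0$ and $r=r_{g-t+1}$, gives an equation of degree $1$ and multiplicity $q_{g-t}$. This is the extremal foliation of \cite{CFR}. We apply the proposition $t-1$ more times, each time to the last equation and its solution, with $N$ large. Each step adds a prescribed factor, and doubles the degree and the multiplicity. We end with a branch $\gamma$ and an equation of degree $2^{t-1}\leq d$ and multiplicity $2^{t-1}q_{g-t}$. If $g<t$, we start instead from $H=p$ and $y=0$. After $g$ steps the degree is $2^g\leq d$ and the multiplicity is $0$.

In both cases, write the equation as $\sum_{k=0}^da_kp^k$, and let $\varphi=0$ be a reduced equation of $\gamma$. Replace $a_k$ by $a_k+c_k\varphi^N$, with $N$ large and generic $c_k\in\C$. This preserves the multiplicity and the invariance of $\gamma$, and makes the discriminant non-zero. By the last assertion of Proposition \ref{pro:build}, some $a_l$ is not divisible by $\varphi$. Fix $k\neq l$. An irreducible factor of $a_l+c_l\varphi^N$ is prime to $\varphi$, so it divides $a_k+c_k\varphi^N$ for at most one value of $c_k$. Hence the coefficients have no common factor, and they define a $d$-web.
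\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $l\geq\max(0,g-3t)$ be the least integer such that at most $t$ of the factors $r_{l+1},\dots,r_g$ are large. Then $l=0$, or $l=g-3t$, or exactly $t$ of these factors are large. By Proposition \ref{pro:small} and the Main Theorem, $q_l\leq\max(1,\nu)$. After removing the $t$ greatest among $r_{l+1},\dots,r_g$, at most $2t$ factors remain, and each is smaller than $4^t$. This proves the inequality.

For the last assertion, apply part (2) of the Main Theorem with $g=t$ and $r_1=\dots=r_t$ arbitrarily big. The multiplicity of the web is always $2^{t-1}$.
\end{proof}

\begin{rem}\label{rem:small}
Inequality \eqref{eq:main} needs a hypothesis on the factors. Let $\beta>3/2$ be rational, with $2\beta$ of denominator $r\geq2$. Put $\lambda=6\beta/(2\beta+3)$ and
\[
P=p\,(xp-\lambda y)-\tfrac32\bigl(\tfrac32-\lambda\bigr)x^2 .
\]
This is a $2$-web of multiplicity $1$ with the solution $\sigma=x^{3/2}$. The substitution in the proof of Proposition \ref{pro:build} turns $P$ into $(3-\lambda)x^{\beta+1/2}(V+o(1))$. As there, we obtain an invariant branch $y=x^{3/2}+x^\beta+\cdots$, whose factors are $2$ and $r$. Here $2^{t-1}q_{g-t}=2>\nu_0(\W)$.
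\end{rem}

\section{The Milnor number of a foliation}

In this section $d=1$, $P=a+bp$ and $q=q_{g-1}$. For $1<\rho\leq\beta_g$ we put $M(\rho)=q/q(\rho)$. The following estimate is a version, for every $\rho$, of the bound on the height of the Newton polygon in \cite{CFR2}.

\begin{pro}\label{pro:height}
We have $h^-(\rho)\geq M(\rho)$ for $1<\rho\leq\beta_g$.
\end{pro}

\begin{proof}
We show by descent on $\rho$ that either $h^-(\rho)>M(\rho)$, or the highest homogeneous part of $\Phi_\rho$ is proportional to $Y^{M(\rho)-1}L_\lambda$ with $\lambda\geq\rho$. This holds at $\beta_g$, because $h_g^-=1$ implies $e_g=1$ by Proposition \ref{pro:basic}. The first alternative persists as $\rho$ decreases, since $h_j^--1\geq r_j(h_j^+-1)$.

Assume the second alternative at $\rho$, and put $M=M(\rho)$. Let $\rho_1>1$ be the next smaller value that is a characteristic exponent or where the form changes. Put $r=r(\rho_1)$ and $\Phi_{\rho_1}=A(Y)+B(Y)L_{\rho_1}$. At each of the $r$ conjugates of $0$, the polynomial $A$ vanishes to order $M$, and $B\,dY/A$ has residue $1/(\rho_1-\lambda)$. Hence $h^-(\rho_1)\geq rM=M(\rho_1)$. If equality holds, $A$ has no other zeros. The residue theorem then shows that the highest homogeneous part of $\Phi_{\rho_1}$ is proportional to $Y^{rM-1}L_{\lambda_1}$, where $\lambda_1=\rho_1+(\lambda-\rho_1)/r>\rho_1$.
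\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:milnor}]
Let $\sigma_1$ be the sum of the terms of $s$ of exponent smaller than $\beta_g$, and let $\sigma_1,\dots,\sigma_q$ be its conjugates over $\C((x))$. We may take for $\xi$ the curve $f=\prod_k(y-\sigma_k)=0$. Put $\alpha=\ord f_y(x,\sigma_1)$. Teissier's formula \cite{Tei} for the intersection number $(f,f_y)_0$ reads
\[
q\alpha=(f,f_y)_0=\mu_0(\xi)+q-1 .
\]
So we have to prove that $(a,b)_0\geq q(\alpha+1)$.

The function $v_\rho(f)$ equals $q$ at $\rho=1$, has left slope $M(\rho)$, and equals $\alpha+\beta_g$ at $\beta_g$. By \eqref{eq:CFR} and Proposition \ref{pro:height},
\begin{equation}\label{eq:val}
v_\rho(P)\geq v_\rho(f)\qquad(1\leq\rho\leq\beta_g).
\end{equation}
Since $v_{\beta_g}(b)+\beta_g-1\geq v_{\beta_g}(P)$, it follows that $v_{\beta_g}(b)\geq\alpha+1$.

Up to a unit, $b=x^l\prod_\eta(y-\eta)$, where the roots $\eta\in K$ have positive order. Put
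\[
\theta(\eta)=\sum_{k=1}^q\min(\beta_g,\ord(\eta-\sigma_k)).
\]
We claim that $\ord a(x,\eta)\geq\theta(\eta)$. After conjugating $\eta$, we may assume that the greatest term $\rho$ of this sum occurs for $k=1$. If $\rho<1$, then $\theta(\eta)=q\rho\leq\nu\rho\leq\ord a(x,\eta)$. If $\rho\geq1$, then $\ord(\eta-s)\geq\rho$ and $\theta(\eta)=v_\rho(f)$. As $a(x,\eta)=P(\eta,s')$, the claim follows from \eqref{eq:val}. Using also $(a,x)_0\geq\nu\geq q$, we obtain
\[
(a,b)_0\geq lq+\sum_\eta\theta(\eta)=\sum_{k=1}^qv_{\sigma_k,\beta_g}(b)=q\,v_{\beta_g}(b)\geq q(\alpha+1).
\]

For sharpness we use the foliation $x\,df-\lambda f\,dx=0$ with $\lambda=\alpha+\beta_g$, which appears in \cite{CFR,GH}. Its multiplicity is $q$. By the implicit function theorem, the equation $f=x^\lambda$ has a convergent solution $\sigma_1+x^{\beta_g}U$, where $U$ is a unit of $\C\{x^{1/q_g}\}$. This is an invariant branch equisingular to $\gamma$.

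Let $\eta$ be a root of $f_y$. The initial form of $f$ at each $(\sigma_k,\beta_g)$ has degree one, so that of $f_y$ is constant. Hence $\ord(\eta-\sigma_k)<\beta_g$ for all $k$, and $\ord f(x,\eta)=\theta(\eta)<\lambda$. Along $\eta$ we have $xf_x-\lambda f=(x\frac d{dx}-\lambda)f(x,\eta)$, which therefore has the same order as $f(x,\eta)$. The Milnor number of the foliation is then
\[
(xf_y,\,xf_x-\lambda f)_0=q+(f,f_y)_0=q(\alpha+1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.

\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{Cano} J. Cano, \emph{An extension of the Newton--Puiseux polygon construction to give solutions of Pfaffian forms}, Ann. Inst. Fourier 43 (1993), 125--142.

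\bibitem{CFR} J. Cano, P. Fortuny Ayuso and J. Rib\'on, \emph{The local Poincar\'e problem for irreducible branches}, Rev. Mat. Iberoam. 37 (2021); arXiv:2007.04757.

\bibitem{CFR2} J. Cano Torres, P. Fortuny Ayuso and J. Rib\'on, \emph{Complexity of Puiseux solutions of differential and $q$-difference equations of order and degree one}, Publ. Mat. 68 (2024), 331--358.

\bibitem{Car} M. Carnicer, \emph{The Poincar\'e problem in the nondicritical case}, Ann. of Math. 140 (1994), 289--294.

\bibitem{CL} D. Cerveau and A. Lins Neto, \emph{Holomorphic foliations in $\mathbb{CP}(2)$ having an invariant algebraic curve}, Ann. Inst. Fourier 41 (1991), 883--903.

\bibitem{Fine} H. B. Fine, \emph{On the functions defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Amer. J. Math. 11 (1889), 317--328.

\bibitem{FR} P. Fortuny Ayuso and J. Rib\'on, \emph{The Poincar\'e problem for reducible curves}, arXiv:2310.13131.

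\bibitem{GH} Y. Genzmer and M. E. Hernandes, \emph{On the Saito number of plane curves}, arXiv:2406.13729.

\bibitem{Hil} D. Hilbert, \emph{\"Uber die vollen Invariantensysteme}, Math. Ann. 42 (1893), 313--373.

\bibitem{Tei} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\end{thebibliography}

\end{document}
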